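\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Weakly exact Lagrangians in McDuff and torus bundle domains]{Closed weakly exact Lagrangians in McDuff and torus bundle domains are tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
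We prove that every closed connected weakly exact Lagrangian in a McDuff domain or a four-dimensional torus bundle domain is a torus. This excludes the non-orientable surfaces of negative Euler characteristic, a case left open by Cieliebak--Lazarev--Massoni--Moreno and by Dimitroglou Rizell. In particular, torus bundle domains contain no closed exact Lagrangians at all. For McDuff domains we also obtain the classification up to smooth isotopy, without passing to a cover: the isotopy classes correspond to the simple closed geodesics on the underlying hyperbolic surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Let $(X,\lambda)$ be a \textbf{Liouville domain}, so that $\omega=d\lambda$ is symplectic and the vector field $\zeta$ with $\iota_\zeta\omega=\lambda$ points out of $\partial X$. The backward flow of $\zeta$ contracts $X$ onto its \textbf{skeleton}. A closed Lagrangian $L\subset X$ is \textbf{exact} if $\lambda|_{TL}$ is an exact form, and \textbf{weakly exact} if $\omega$ vanishes on $\pi_2(X,L)$. All Lagrangians below are embedded, and closed ones are assumed to be connected.

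The two classical families of four-dimensional Liouville domains that are not Weinstein are the \textbf{McDuff domains} \cite{McDuff} and the \textbf{torus bundle domains} \cite{Geiges,Mitsumatsu}. Both are diffeomorphic to $M^3\times[-1,1]$ and have a copy of $M$ as skeleton. In the first case $M=U^*\Sigma$ is the unit cotangent bundle of a closed oriented hyperbolic surface. In the second case $M$ is the mapping torus of a hyperbolic automorphism of $\T^2$. Formulas are given in Section \ref{sec:domains}.

Closed Lagrangians in these domains were studied by Cieliebak--Lazarev--Massoni--Moreno \cite{CLMM}. In a McDuff domain they constructed, for every simple closed geodesic $\gamma\subset\Sigma$, an exact torus homotopic to the \textbf{circle-bundle torus} $U^*\Sigma|_\gamma$. A torus bundle domain is fibred by weakly exact tori, and they showed that it contains no exact orientable surface, projective plane, or Klein bottle \cite[Theorem 4]{CLMM}. The strongest previous classification that we know of is the following.

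\begin{thm}[Dimitroglou Rizell {\cite[Theorem A]{DR}}]
\label{thm:DR}
A closed Lagrangian in a McDuff or torus bundle domain $V$ is a torus or a non-orientable surface of even negative Euler characteristic. A weakly exact \emph{torus} in $V$ is incompressible, and it lifts to a finite cover of $V$ in which it is
\begin{enumerate}
\item Hamiltonian isotopic to a torus fibre, if $V$ is a torus bundle domain;
\item isotopic through weakly exact tori to a Lagrangian circle-bundle torus, if $V$ is a McDuff domain. For an exact torus the isotopy can be taken to be Hamiltonian, ending at one of the exact tori of \cite{CLMM}.
\end{enumerate}
\end{thm}

Non-orientable Lagrangians of negative Euler characteristic exist in every Darboux ball \cite{Givental}. Whether such a surface can be weakly exact in $V$ is left open in \cite[Section 3.1]{DR}. The proof of Theorem \ref{thm:DR} lifts the Lagrangian to a cover that embeds in a cotangent bundle. This is not possible when $\pi_1(L)\to\pi_1(V)$ is surjective, which for $\chi(L)<0$ is not prevented by group theory. Our main result settles the question.

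\begin{mainthm}
\label{thm:a}
Every closed weakly exact Lagrangian in a McDuff domain or a torus bundle domain is a torus. Hence the conclusions of Theorem \ref{thm:DR} about weakly exact tori hold for all closed weakly exact Lagrangians.
\end{mainthm}

Combined with \cite[Theorem 4]{CLMM}, this removes the topological hypothesis from that theorem.

\begin{maincor}
\label{cor:b}
A torus bundle domain contains no closed exact Lagrangian submanifold.
\end{maincor}

For McDuff domains we can also dispense with the finite cover, as far as the smooth isotopy class is concerned. Note that Theorem \ref{thm:DR} does not say which curves in $\Sigma$ occur, since every primitive closed geodesic lifts to a simple one in some finite cover.

\begin{mainthm}
\label{thm:c}
Every closed weakly exact Lagrangian in a McDuff domain $V$ is smoothly isotopic, inside $V$, to $U^*\Sigma|_\gamma$ for a unique simple closed geodesic $\gamma\subset\Sigma$.
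\end{mainthm}

By the construction in \cite{CLMM} every simple closed geodesic occurs, so this is a complete classification up to smooth isotopy.

\begin{rmk}
The strongest statement that one could hope for is that every closed weakly exact Lagrangian is \emph{Hamiltonian} isotopic to a standard torus in $V$ itself; see \cite[Section 3.2]{DR}. We do not prove this. The isotopy in Theorem \ref{thm:c} is only smooth, and in a torus bundle domain we obtain no isotopy without a finite cover.
\end{rmk}

The proof of Theorem \ref{thm:a} goes as follows. We reduce to the case when $L$ is exact and $\chi(L)<0$. A lift of $L$ to a suitable infinite cover then carries two one-cycles with odd intersection number. A slowly varying Hamiltonian, supported in a large compact set $K$, lowers the action of each cycle by $1$. On the other hand, the backward Liouville flow brings $L$ arbitrarily close to the skeleton along a path of finite Hofer length. Therefore a Hamiltonian flow $\psi$ that slides the skeleton along itself moves $L$ only a bounded Hofer distance, however long we let it run. We apply $\psi$ to one of the two cycles and multiply. The result is a non-zero Floer class of action close to $-2$, whose generators must lie in $K\cap\psi(K)$. In a torus bundle domain this set can be made empty. In a McDuff domain we confine it to a region that carries a circle action. The circle action gives an operation which is injective on such classes, but which kills our product because $\chi(L)<0$.

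The contracting effect of the Liouville flow on spaces of Lagrangians has been used by Bisgaard \cite{Bisgaard} and by Arnaud--Humili\`ere--Viterbo \cite{AHV}. We keep track of actions using filtered continuation elements, as in Kislev--Shelukhin \cite{KS}. The operation just mentioned is a local version of Seidel's construction \cite{Seidel}, modelled on the fibre class in the symplectic cohomology computed in \cite{CLMM}. The proof that it is not invertible adapts an argument of Damian \cite{Damian}. Theorem \ref{thm:c} is proved by filling the torus with pseudoholomorphic planes, following Dimitroglou Rizell--Goodman--Ivrii \cite{DRGI}. The ruling used there is replaced by an intersection computation in the universal cover.

\section{McDuff and torus bundle domains}
\label{sec:domains}

We use the convention $\iota_{X_H}\omega=-dH$, so that $\lambda(X_H)=dH(\zeta)$. For both families we describe
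\begin{itemize}
\item the completion $\hat V\cong M\times\R$;
\item a proper function $C\colon\hat V\to\R$ with $dC(\zeta)=2C$; and
\item a regular cover $\tilde V\to\hat V$ whose deck group $\Delta$ is finitely generated and residually finite.
\end{itemize}
The skeleton is $\{C=0\}$ and we take $V=\{|C|\le 1/2\}$. The Liouville flow moves any compact subset of $\hat V$ into $V$, so the choice of domain in the completion does not matter. Functions, flows, and sets defined in terms of $C$ keep their names when lifted to covers.

\subsection{Torus bundle domains}
Let $A\in\operatorname{SL}_2(\Z)$ have eigenvalues $e^{\pm\nu}\ne1$. Let $(x,y)$ be coordinates on the fibres of $T^*\T^2$ with respect to an eigenbasis, and let $(\theta_1,\theta_2)$ be the dual linear coordinates on the universal cover of $\T^2$. Then $\lambda=x\,d\theta_1+y\,d\theta_2$. The manifold $\hat V$ is the quotient of $\{x>0\}\subset T^*\T^2$ by the symplectomorphism induced by $A$, which sends $(x,y)$ to $(e^\nu x,e^{-\nu}y)$. We set $C=xy$, so that
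\begin{equation}
\label{eq:XCtorus}
X_C=y\,\partial_{\theta_1}+x\,\partial_{\theta_2}.
\end{equation}
We let $\tilde V$ be the universal cover. The group $\Delta=\Z^2\rtimes\Z$ is polycyclic, hence residually finite.

\subsection{McDuff domains}
Let $\Sigma$ be a closed oriented hyperbolic surface with area form $\sigma$. On $U^*\Sigma$ take the standard coframe $\alpha,\alpha',\Theta$, where $\alpha$ is the canonical contact form and $\Theta$ is the connection form. It satisfies $d\alpha=\Theta\wedge\alpha'$ and $d\Theta=\alpha\wedge\alpha'=\pi^*\sigma$. Let $G,G',\partial_\theta$ be the dual frame. On the complement $(0,\infty)_r\times U^*\Sigma$ of the zero section in $T^*\Sigma$ we put
\[\lambda=r\alpha-\Theta,\qquad C=r^2-1.\]
Then $\omega=dr\wedge\alpha+(r\Theta-\alpha)\wedge\alpha'$, from which one finds
\[\zeta=(r-r^{-1})\partial_r+r^{-1}G',\qquad dC(\zeta)=2C,\qquad X_C=2(rG+\partial_\theta).\]
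The function $C$ extends to the completion by homogeneity. We let $\tilde V$ be the cover induced by $\HH^2\to\Sigma$, so that $\Delta=\pi_1(\Sigma)$. The quotient of $\tilde V$ by a subgroup of finite index is again a completed McDuff domain.

The flow lines of $rG+\partial_\theta$ project to curves in $\HH^2$ of speed $r$ and geodesic curvature $1/r$. These are hypercycles, horocycles, or circles, according to the sign of $C$. The distance $\ell$ between the endpoints after time $\tau\ge0$ is given by
\begin{equation}
\label{eq:chord}
\sinh(\ell/2)=
\begin{cases}
r\sinh(\sqrt C\,\tau/2)/\sqrt C, & C>0,\\
\tau/2, & C=0,\\
r\,|\sin(\sqrt{-C}\,\tau/2)|/\sqrt{-C}, & -1<C<0.
\end{cases}
\end{equation}
In the last case the flow has minimal period $2\pi/\sqrt{-C}$. Consequently
\[R\coloneqq2\pi\sqrt{-C}\]
generates a free action $\varrho^t$, $t\in\R/\Z$, on $\{C<0\}\subset\hat V$. We have $\lambda(X_R)=R$, so the action preserves $\lambda$. Its orbits are homotopic to the fibres of $U^*\Sigma$. We write $\ff\in\pi_1(V)$ for their class, which is central and of infinite order.

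We will use the following form of Scott's theorem \cite{Scott}. If $\Gamma\subset\pi_1(\Sigma)$ is finitely generated, then any compact subset of $\HH^2/\Gamma$ embeds under the projection to some intermediate finite cover of $\Sigma$.

\subsection{Reduction to exact Lagrangians}
If $L\subset(X,\lambda)$ is weakly exact, then the periods of $\lambda|_{TL}$ vanish on the kernel of $\pi_1(L)\to\pi_1(X)$. They thus define a \textbf{period homomorphism} $\Pi\to\R$ on the image $\Pi\subset\pi_1(X)$.

\begin{lma}
\label{lma:cotangent}
Let $L\subset T^*\T^2$ be closed and weakly exact. Then the inclusion is a homotopy equivalence, the Maslov class of $L$ vanishes, and $L$ meets the torus $\T^2\times\{\mathbf p\}$ that has the same periods.
\end{lma}
\begin{proof}
The period homomorphism extends to $\Z^2$, so a fibrewise translate of $L$ is exact. A closed exact Lagrangian in a cotangent bundle, orientable or not, has vanishing Maslov class and is homotopy equivalent to the base by Abouzaid and Kragh \cite{Abouzaid,Kragh}. It meets the zero section by Gromov \cite{Gromov}.
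\end{proof}

\begin{lma}
\label{lma:exact}
Let $L\subset V$ be closed and weakly exact with $\chi(L)<0$. Then $L$ admits an exact Lagrangian embedding into a domain of the same family as $V$.
\end{lma}
\begin{proof}
\emph{Torus bundle domains.} If $\Pi\subset\Z^2$, then $L$ lifts to a weakly exact Lagrangian in $T^*\T^2$, contrary to Lemma \ref{lma:cotangent}. So some element of $\Pi$ acts on $\Pi\cap\Z^2$ by a hyperbolic matrix $A'$. Since $A'-1$ is injective, the group of commutators $(A'-1)(\Pi\cap\Z^2)$ has finite index in $\Pi\cap\Z^2$. The period homomorphism therefore vanishes on $\Pi\cap\Z^2$, and it is the restriction of $s[dx/x]\in H^1(\hat V;\R)$ for some $s\in\R$. The map $\theta_1\mapsto\theta_1+s/x$ descends to $\hat V$ and pulls $\lambda$ back to $\lambda-s\,dx/x$. It takes $L$ to an exact Lagrangian.

\emph{McDuff domains.} Let $\Gamma$ be the image of $\pi_1(L)$ in $\pi_1(\Sigma)$. Lift $L$ to the cover $\hat V_\Gamma$ induced by $\Sigma_\Gamma=\HH^2/\Gamma$. The group $\pi_1(\hat V_\Gamma)$ is generated by $\Pi$ and the central element $\ff$. Since $\R$ is divisible, the period homomorphism extends to a class in $H^1(\hat V_\Gamma;\R)=H^1(U^*\Sigma_\Gamma;\R)$.

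This class is represented by a bounded closed one-form on $U^*\Sigma_\Gamma$. This is clear if $\Sigma_\Gamma$ is compact. Otherwise the cohomology is spanned by closed forms on $\Sigma_\Gamma$ and by $\Theta-\pi^*\vartheta$, where $d\vartheta=\sigma$. On $\HH^2$ the area form has a bounded primitive. In the remaining cases $\Sigma_\Gamma$ is the union of a compact set and finitely many funnels with metric $d\rho^2+\cosh^2\!\rho\,ds^2$. After adding exact forms, $\vartheta$ and any given closed form become constant linear combinations of the bounded forms $\sinh\rho\,ds$ and $ds$ on each funnel.

Pull the representative back to $\hat V_\Gamma$ using a smooth retraction $\hat V\to U^*\Sigma$ that is invariant under the Liouville flow outside a compact set. The $\omega$-dual vector field is bounded in the lift of a metric with cylindrical ends, and so it is complete. Its flow for time $\pm1$ makes $L$ exact. By Scott's theorem the resulting compact Lagrangian embeds in a finite cover of $\hat V$ induced by a cover of $\Sigma$.
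\end{proof}

\begin{lma}
\label{lma:curves}
Let $L\subset\hat V$ be a closed Lagrangian with $\chi(L)<0$, and let $\tilde L\subset\tilde V$ be a component of its preimage. Then $\tilde L$ contains two disjoint one-sided simple closed curves.
\end{lma}
\begin{proof}
Suppose that $\tilde L$ is orientable. Let $\Delta^+\subset\Delta$ consist of the elements that preserve $\tilde L$ and its orientation. Then $\tilde L/\Delta^+$ is a closed oriented Lagrangian in $\tilde V/\Delta^+$ that covers $L$ once or twice. The ambient space is the product of a three-manifold with $\R$, so the self-intersection number $-\chi(\tilde L/\Delta^+)$ vanishes. This contradicts $\chi(L)<0$.

Hence $\tilde L$ contains a one-sided simple closed curve. If the stabiliser of $\tilde L$ is infinite, some translate of this curve is disjoint from it. Otherwise $\tilde L$ is a closed non-orientable surface of negative Euler characteristic, and the claim is clear.
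\end{proof}

\section{Excluding non-orientable Lagrangians (Theorem \ref{thm:a})}
\label{sec:main}

By Theorem \ref{thm:DR} and Lemma \ref{lma:exact}, it suffices to derive a contradiction from the existence of a closed \emph{exact} Lagrangian $L\subset\hat V$ with $\chi(L)<0$.

We use ungraded filtered Floer homology over $\Z_2$. Its standard properties (F1)--(F4) are stated in Appendix \ref{sec:appendix}. Every exact Lagrangian $\Lambda$ comes with a potential $f_\Lambda$, and $HF^{<a}(\Lambda_0,\Lambda_1)$ is computed from the intersection points at which $f_{\Lambda_0}-f_{\Lambda_1}<a$. Throughout this section
\[\kappa\coloneqq1/100.\]

\subsection{Flowing along the level sets of $C$}

\begin{lma}
\label{lma:P}
Let $K\subset\{|C|\le1/2\}\subset\tilde V$ be compact. There is an admissible Hamiltonian $P=P(C)$ with $|P(0)|<\kappa$ whose time-$\frac12$ map $\psi$ satisfies
\begin{equation}
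\label{eq:overlap}
K\cap\psi^{\pm1}(K)\subset U,
\end{equation}
where $U$ is as follows.
\begin{enumerate}
\item For a torus bundle domain, $U=\emptyset$.
\item For a McDuff domain, $U=\{-2<C<-\epsilon^2\}$ for some small $\epsilon>0$. Moreover, $P=R$ on $\overline U$, and the derivative of $P-R$ with respect to $C$ is negative for $C<-2$ and positive for $-\epsilon^2<C<0$. The one-periodic orbits of $P$ in $\tilde V$ are exactly the orbits of $\varrho$ in $\overline U$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Take $P=TC$ for $|C|\le1$, and $P$ constant for $|C|\ge2$. By \eqref{eq:XCtorus}, $\psi$ increases $\theta_2$ by $Tx/2$ on $K$. Since $x$ has a positive lower bound on $K$, any large $T$ will do.

(2) Choose a smooth function $m\colon\R\to(0,\infty)$ such that
\begin{itemize}
\item $\frac12\sqrt{-C}<m(C)<\sqrt{-C}$ for $C<-2$;
\item $m(C)=\sqrt{-C}$ for $-2\le C\le-\epsilon^2$;
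\item $\sqrt{\max(0,-C)}<m(C)\le\epsilon$ for $-\epsilon^2<C\le1$; and
\item $m(C)/\sqrt{|C|}$ is locally constant for $|C|\gg0$.
\end{itemize}
Define $P$ by $P'=-\pi/m$ and $P(-\epsilon^2)=2\pi\epsilon$. Since $R'=-\pi/\sqrt{-C}$, the claims about $P-R$ hold and $0<P(0)<2\pi\epsilon$. On $\{C<0\}$ we have $X_P=(\sqrt{-C}/m)X_R$. The factor lies in $(0,2)$ and equals $1$ exactly on $\overline U$. On $\{C\ge0\}\subset\tilde V$ there are no closed orbits by \eqref{eq:chord}. This identifies the one-periodic orbits.

On a level set with $-\epsilon^2\le C\le1/2$, the map $\psi^{-1}$ is the flow of $rG+\partial_\theta$ for time $\tau=\pi/m$. If $C<0$, then $\sqrt{-C}\,\tau/2\le\pi/2$. We apply the inequalities $\sin s\ge2s/\pi$ on $[0,\pi/2]$ and $\sinh s\ge s$ to \eqref{eq:chord}, and obtain
\[\sinh(\ell/2)\ge r\tau/\pi=r/m\ge\sqrt{1-\epsilon^2}/\epsilon.\]
For small $\epsilon$ the distance $\ell$ exceeds the diameter of the projection of $K$ to $\HH^2$. As $\psi$ preserves $C$, this proves \eqref{eq:overlap}.
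\end{proof}

\subsection{A non-zero product of low action}
\label{sec:product}
The following construction applies to both families. The order of the choices is important.

\emph{Step 1: scaling.} After applying the backward Liouville flow we may assume that $L\subset\{|C|<1/4\}$ and $|f_L|<\kappa$. Fix a Weinstein neighbourhood of $L$. Let $c_1,c_2\subset\tilde L$ be curves as in Lemma \ref{lma:curves}, and let $E\subset\tilde L$ be their union with an arc joining them.

\emph{Step 2: a slowly varying Hamiltonian.} The group $\Delta$ acts cocompactly on $B=\{|C|\le1/2\}\subset\tilde V$. Choose a compactly supported function $\eta\ge0$ on $\tilde V$ whose translates have sum at most $1$, and equal to $1$ near $B$. With $|\cdot|$ a word length on $\Delta$, put
\[h=\sum_{k\in\Delta}\max\{0,\min\{1,2-|k|/n\}\}\cdot\eta\circ k^{-1}.\]
This function has compact support and takes values in $[0,1]$. On $B$ its first and second derivatives are $O(1/n)$ with respect to a $\Delta$-invariant metric. We take $n$ so large that
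\begin{itemize}
\item $h=1$ near $E$, and $|\lambda(X_h)|<\kappa$ on $B$;
\item trajectories of $X_h$ starting in $\{|C|\le1/4\}$ stay in $B$ for times $|t|\le1$; and
\item $\phi^1_h(\tilde L)$ is a section of the lifted Weinstein neighbourhood.
\end{itemize}
The last two properties depend only on the bounds for the derivatives. Write $\phi=\phi^1_h$ and $K=B\cap\supp h$.

\emph{Step 3: a finite cover.} Apply Lemma \ref{lma:P} to $K$, obtaining $P$, $\psi$ and $U$. By residual finiteness there is a subgroup $\Delta'\subset\Delta$ of finite index such that the compact set $\supp h\cup\psi(K)\cup\psi^{-1}(K)$ embeds in $\tilde V/\Delta'$. From now on we replace $\hat V$ by $\tilde V/\Delta'$, and $L$ by the image of $\tilde L$. The new $L$ is a finite cover of the old one, so it is closed and has $\chi(L)<0$. The objects $h,E,c_1,c_2,K$ descend and keep all the properties above, including \eqref{eq:overlap}.

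\emph{Step 4: pushing $L$ towards the skeleton.} Since $|P(0)|<\kappa$ and $\lambda(X_P)=2CP'(C)$, there is a $\delta\in(0,1/4)$ such that
\[|P|<\kappa\quad\text{and}\quad|\lambda(X_P)|<\kappa\qquad\text{on }N\coloneqq\{|C|\le\delta\}.\]
Give $L_s=\phi_\zeta^{-s}(L)$ the potential $f_s=e^{-s}f_L\circ\phi^s_\zeta$. Let $L_*=L_s$, with $s$ so large that $L_*\subset N$.

The family $L_s$, together with its potentials, is generated by any compactly supported Hamiltonian that equals $f_s$ on $L_s$. Since $\int_0^\infty\max|f_s|\,ds<\kappa$, property (F2) shows that $L$ and $L_*$ are $\kappa$-equivalent. The flow of $P$ preserves $N$, so $L_*$ is also $\kappa$-equivalent to $\psi L_*$ and to $\psi^2L_*$. Hence
\begin{equation}
\label{eq:close}
L\text{ is $3\kappa$-equivalent to both $\psi L$ and $\psi^2L$.}
\end{equation}
Finally we set
\[\Lambda_\pm\coloneqq\phi^{\pm1}(L_*).\]

\begin{lma}
\label{lma:location}
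For each of the pairs $(\Lambda_+,\psi\Lambda_-)$ and $(\psi^2\Lambda_+,\psi\Lambda_-)$, all intersection points of action at most $-3/2$ lie in $U$.
\end{lma}
\begin{proof}
The second pair is the image of $(\Lambda_+,\psi^{-1}\Lambda_-)$ under $\psi^2$, which preserves $U$ and the actions. So consider a point $z\in\Lambda_+\cap\psi^{j}\Lambda_-$ with $j=\pm1$, and put $z'=\psi^{-j}(z)\in\Lambda_-$. By Step 2 and \eqref{eq:potential},
\[\Lambda_\pm\subset K\cup N\qquad\text{and}\qquad|f_{\Lambda_\pm}\pm h|<2\kappa.\]
The action of $z$ is
\[f_{\Lambda_+}(z)-f_{\Lambda_-}(z')-\tfrac j2\bigl(\lambda(X_P)-P\bigr)(z).\]
Suppose that $z\notin U$. By \eqref{eq:overlap}, one of the points $z,z'$ is not in $K$. That point lies in $N$, and $h$ vanishes there. Since $C(z)=C(z')$, we have $z\in N$. The action is therefore greater than
\[-h(z)-h(z')-5\kappa\ge-1-5\kappa>-3/2.\qedhere\]
\end{proof}

Write $\phi L$ as the graph of $dg$ over $L$, with $g$ normalised as in (F3). Near $E$ the map $\phi$ is the identity and lowers the potential by $1$. Thus $g=-1$ on $E$. By (F3), each $c\in H_1(E;\Z_2)$ defines a class
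\[\langle c\rangle\in H_*(\{g<-1+\kappa\};\Z_2)=HF^{<-1+\kappa}(\phi L,L).\]
Step 4 provides invertible elements
\[e_1\in HF^{<\kappa}(\Lambda_+,\phi L),\quad e_2\in HF^{<3\kappa}(L,\psi L),\quad e_3\in HF^{<\kappa}(\psi\phi^{-1}L,\psi\Lambda_-).\]
For $c,c'\in H_1(E;\Z_2)$ we form the product
\begin{equation}
\label{eq:xi}
\xi(c,c')\coloneqq e_1\cdot\langle c\rangle\cdot e_2\cdot(\psi\phi^{-1})\langle c'\rangle\cdot e_3\ \in\ HF^{<-2+7\kappa}(\Lambda_+,\psi\Lambda_-).
\end{equation}

\begin{lma}
\label{lma:nonzero}
If $c$ and $c'$ have odd intersection number in $L$, then $\xi(c,c')$ has non-zero image in $HF(\Lambda_+,\psi\Lambda_-)$.
\end{lma}
\begin{proof}
Forget the filtrations, and identify all Lagrangians in \eqref{eq:xi} with $L$ by continuation elements. The product is then computed in the commutative ring $HF(L,L)=H_*(L;\Z_2)$. The $e_i$ become invertible elements. By (F2) and (F3), the other two factors become $c$ and $c'$, up to invertible elements. Their product is the class of a point.
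\end{proof}

\subsection{Torus bundle domains}
Here $U=\emptyset$. By Lemma \ref{lma:location} the group in \eqref{eq:xi} vanishes. On the other hand $c_1$ is one-sided, so $\xi(c_1,c_1)\ne0$ by Lemma \ref{lma:nonzero}. This contradiction proves Theorem \ref{thm:a} for torus bundle domains.\qed

\subsection{McDuff domains}
Now there may be generators of low action in $U$, and we treat them using the circle action. Recall that $\psi^2=\phi^1_P$. The notation $\bt*{}$ and $\bt_\Lambda$ is explained in (F4).

\begin{prp}
\label{prp:t}
There is a Hamiltonian Floer class $\bt$ of $P$, which lies in $HF^{<a}(P)$ for every $a>0$, with the following properties.
\begin{enumerate}
\item Let $\Lambda,\Lambda'$ be closed exact Lagrangians, with $\Lambda'$ generic. Assume that all intersection points of action less than $a$ of the pairs $(\Lambda,\Lambda')$ and $(\psi^2\Lambda,\Lambda')$ lie in $U$. Then
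\[\bt*{}\colon HF^{<a}(\Lambda,\Lambda')\to HF^{<a}(\psi^2\Lambda,\Lambda')\]
is an isomorphism.
\item If $\Lambda$ is a closed exact Lagrangian with $\chi(\Lambda)<0$, then $\bt_\Lambda\in HF(\psi^2\Lambda,\Lambda)$ is not invertible.
\end{enumerate}
\end{prp}
\begin{proof}
\emph{Construction.} By Lemma \ref{lma:P} the one-periodic orbits of $P$ in the class $\ff$ fill $\overline U$. They have action zero because $\lambda(X_R)=R$. Choose an admissible Hamiltonian $Q=Q(C)\ge0$ that agrees with $P-R$ on a small $\varrho$-invariant neighbourhood $U^+$ of $\overline U$ and has no critical points outside $\overline U$. We take its slope so small that all its one-periodic orbits are constant.

Perturb $Q$ by a small generic time-dependent function $k_t$ supported in $U^+$, and perturb $P$ by $k_t\circ\varrho^{-t}$. On $U^+$ the two perturbed flows differ by the loop $\varrho^t$. We use almost complex structures that are related by this loop over $U^+$. Then $z(t)\mapsto\varrho^t(z(t))$ is an action-preserving bijection from the orbits of the perturbed $Q$ to those of the perturbed $P$ in the class $\ff$. It also identifies the Floer cylinders contained in $U^+$.

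For small perturbations all Floer cylinders between these orbits lie in $U^+$. Indeed, their energies tend to zero with the perturbation. They stay in a compact set by the maximum principle, and the mean value inequality gives $\partial_su\to0$ uniformly. So every loop $u(s,\cdot)$ is close to an unperturbed orbit in the same homotopy class, and hence to $\overline U$.

The two Floer complexes are therefore isomorphic. We let $\bt$ be the class corresponding to the unit in $HF(Q)$. The actions of its generators tend to zero with the perturbation.

(1) We assume that $\Lambda'$ is transverse to $\Lambda$, $\psi^2\Lambda$ and $\phi^1_Q\Lambda$. On $U$ the map $\psi^2$ is the identity and does not change potentials. So the complexes $CF^{<a}(\Lambda,\Lambda')$ and $CF^{<a}(\psi^2\Lambda,\Lambda')$ have the same generators with the same actions. It suffices to show that, for each generator $z$,
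\begin{equation}
\label{eq:leading}
\bt*z=z+(\text{generators of strictly smaller action}).
\end{equation}

The operation counts solutions $u\colon S\to\hat V$ of a small perturbation of \eqref{eq:floer}, where $S$ is a strip with an interior puncture. There are only finitely many action values. So, for small perturbations, no output has larger action than $z$, and the outputs of equal action come from solutions whose energy tends to zero with the perturbation. For these solutions $du-X_P\otimes\beta\to0$ uniformly. It follows that
\begin{itemize}
\item on the cylindrical end, $u$ stays close to $\overline U$, as before;
\item on each strip-like end, $u$ stays close to a single chord, since the chords are isolated; and
\item on the remaining compact part, $C\circ u$ stays close to $C(z)$, since $X_P$ is tangent to the level sets of $C$.
\end{itemize}
Hence $u(S)\subset U^+$. The same holds with $Q$ in place of $P$.

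The form $\beta$ has integral periods, and it vanishes along $\partial S$ and on the input end. So $\beta=db$ for a map $b\colon S\to\R/\Z$ that is zero on both boundary components. The substitution $v=\varrho^{-b}(u)$ preserves the boundary conditions. On $U^+$ it turns the equation for $P$ into the equation for $Q$, provided that we choose almost complex structures related by $\varrho^b$ there. Thus the action-preserving part of $\bt*z$ agrees with the action-preserving part of the operation defined by the unit of $HF(Q)$.

The latter operation is chain homotopic to the continuation map for the monotone homotopy from $0$ to $Q$. The chain homotopy does not increase action, and the differentials strictly decrease it, so the two maps have the same action-preserving part. As $Q$ vanishes near $z$, the only continuation strip of zero energy with input $z$ is the constant one, which is regular. This proves \eqref{eq:leading}.

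(2) Identify $HF(\psi^2\Lambda,\Lambda)$ with $H_*(\Lambda;\Z_2)$ by continuation. An element is invertible only if the coefficient of $[\Lambda]$ in it is non-zero. By gluing, this coefficient of $\bt_\Lambda$ is the number of rigid Floer half-cylinders
\[u\colon[0,\infty)\times\R/\Z\to\hat V,\qquad u(0,\cdot)\subset\Lambda,\qquad u(0,0)=q,\]
that are asymptotic to a cycle representing $\bt$. Here $q\in\Lambda$ is a generic point. For $\gamma\in\pi_1(\Lambda,q)$, let $n(\gamma)\in\Z_2$ count those solutions whose boundary loop represents $\gamma$. By compactness $n$ has finite support. Moreover $n(1)=0$, since $\ff$ is non-trivial.

Let $q$ travel around a generic loop $\gamma'$ in $\Lambda$, and consider the resulting one-dimensional moduli space. Exactness excludes bubbling. The ends at which a Floer cylinder breaks off cancel in each homotopy class of boundary loops, because $\bt$ is represented by a cycle. The remaining ends give $n(\gamma'\gamma\gamma'^{-1})=n(\gamma)$. In the fundamental group of a closed surface with $\chi<0$, non-trivial elements have cyclic centralisers and hence infinite conjugacy classes. So $n$ vanishes identically.
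\end{proof}

\begin{proof}[Finishing the proof of Theorem \ref{thm:a}]
By \eqref{eq:close} there are mutually inverse elements $e\in HF^{<3\kappa}(L,\psi^2L)$ and $\bar e\in HF^{<3\kappa}(\psi^2L,L)$. Define $w\in HF^{<4\kappa}(L,L)=H_*(L;\Z_2)$ by $\psi^2(w)=\bt_L\cdot e$. Then
\[\bt_L=\psi^2(w)\cdot\bar e\qquad\text{in }HF^{<7\kappa}(\psi^2L,L).\]
By Proposition \ref{prp:t}(2), $w$ is not invertible. So $w=w_1+w_0$ with $w_i\in H_i(L;\Z_2)$.

At least one of the classes $c_1$, $c_2$, $c_1+c_2$ has even intersection number with $w_1$. Call it $c$. The curves $c_1,c_2$ are disjoint and one-sided, so some $c'\in\{c_1,c_2\}$ has odd intersection number with $c$. The intersection product of $c$ with $w$ is represented by an even number of points on the connected set $E$. By (F3),
\[\langle c\rangle\cdot w=0\qquad\text{in }HF^{<-1+5\kappa}(\phi L,L).\]
Write $\xi=\xi(c,c')=e_1\cdot\langle c\rangle\cdot\xi'$, where $\xi'$ is the product of the last three factors in \eqref{eq:xi}. By (F4),
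\begin{align*}
\bt*\xi&=\bt_{\Lambda_+}\cdot e_1\cdot\langle c\rangle\cdot\xi'
=\psi^2(e_1\cdot\langle c\rangle)\cdot\bt_L\cdot\xi'\\
&=\psi^2(e_1\cdot\langle c\rangle\cdot w)\cdot\bar e\cdot\xi'=0
\end{align*}
in $HF^{<-2+14\kappa}(\psi^2\Lambda_+,\psi\Lambda_-)$.

Let $\Lambda'$ be a generic small Hamiltonian perturbation of $\psi\Lambda_-$, and multiply $\xi$ on the right by the corresponding continuation element. Since $U$ is open, Lemma \ref{lma:location} persists. We may therefore apply Proposition \ref{prp:t}(1) with $\Lambda=\Lambda_+$ and $a=-3/2>-2+15\kappa$. It shows that $\xi$ vanishes in $HF^{<-3/2}(\Lambda_+,\Lambda')$, which contradicts Lemma \ref{lma:nonzero}.
\end{proof}

\section{Smooth isotopy in McDuff domains (Theorem \ref{thm:c})}

Let $L$ be a closed weakly exact Lagrangian in a McDuff domain $V$. By Theorem \ref{thm:a} it is a torus. We work in
\[W=\bigl(T^*\Sigma,\ d(r\alpha)-\pi^*\sigma\bigr),\]
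which is convex at infinity and has $\pi_2(W)=0$. The zero section $D$ is symplectic, and $W\setminus D$ is obtained from $V$ by attaching open collars. So it is enough to find an isotopy in $W\setminus D$.

\subsection{Discs with boundary on $L$}

\begin{lma}
\label{lma:discs}
The group $\pi_2(W,L)$ is infinite cyclic. It has a generator $\dd$ with primitive boundary, Maslov index two, $\dd\cdot D=1$, and $\omega(\dd)>0$. For every compatible almost complex structure $J$ on $W$ that is cylindrical at infinity, $\dd$ is represented by a $J$-holomorphic disc.
\end{lma}
\begin{proof}
The image of $\pi_1(L)$ in $\pi_1(\Sigma)$ is abelian, so it lies in an infinite cyclic subgroup. Lift $L$ to the corresponding cover $W_0$ of $W$. The base of $W_0$ is a cylinder with coordinates $(s,y)\in\R/\Z\times\R$ in which $\sigma=dy\wedge ds$. We have
\[\omega=dp_s\wedge ds+dp_y\wedge dy-dy\wedge ds=d(p_s-y)\wedge d(s+p_y)+dp_y\wedge dp_s.\]
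So $W_0\cong T^*S^1\times\C$, with the zero section corresponding to $T^*S^1\times\{0\}$; compare \cite[Section 3.3]{DR}. Action-angle coordinates identify $T^*S^1\times\C^*$ with the part of $T^*\T^2$ over an open half-plane. By Lemma \ref{lma:cotangent}, $L$ has the same homotopy class, Maslov class, and periods as a product torus in $T^*S^1\times\C^*$. This gives the claims about $\dd$.

The torus $L$ is displaceable in $W_0$ by a compactly supported Hamiltonian isotopy. By Scott's theorem the same holds in a finite cover of $W$. There $L$ is monotone with minimal Maslov number two, and its Floer homology over $\Z_2$ vanishes. Suppose that $\dd$ had no $J$-holomorphic representative. By Gromov compactness the same would hold for all almost complex structures near the lift of $J$. In the pearl complex of a surface \cite{BC}, only discs of Maslov index two can contribute to the differential, for degree reasons. The Floer homology would then be that of the Morse complex, which is non-zero.
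\end{proof}

Fix a flat metric on $L$. The closed geodesics in the class $\partial\dd$ foliate $L$, and we write $\mathcal G\cong S^1$ for the space of them.

\begin{lma}
\label{lma:intersection}
Let $u_0,u_1$ be continuous discs in $W$ whose boundaries are distinct geodesics in $\mathcal G$ and whose interiors miss $L$. Then their algebraic intersection number is zero.
\end{lma}
\begin{proof}
It suffices to show this for any two lifts $\tilde u_0,\tilde u_1$ to the universal cover $\R^4$ of $W$. The boundary of $\tilde u_i$ is a core circle of a component $Z_i$ of the preimage of $L$. This component is a cylinder with infinite cyclic stabiliser.

Choose a deck transformation $k_1$ that preserves $Z_1$ and moves $\tilde u_1$ off $\tilde u_0$. Let $S_1$ be the two-cycle formed by $\tilde u_1$, $k_1\tilde u_1$, and the annulus in $Z_1$ between their boundaries. Then choose $k_0$ that preserves $Z_0$ and moves $\tilde u_0$ off $S_1$, and form $S_0$ in the same way. If $Z_0=Z_1$, we let $k_0$ and $k_1$ move the two boundary circles away from each other, so that the annuli are disjoint. The interiors of the discs miss both annuli. Hence $S_0\cap S_1=\tilde u_0\cap\tilde u_1$, and $\tilde u_0\cdot\tilde u_1=S_0\cdot S_1=0$.
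\end{proof}

\subsection{An embedded solid torus}
The manifold $W\setminus L$ has a concave cylindrical end over the flat unit cotangent bundle of $L$. Choose a compatible $J$ on it that makes $D$ holomorphic, is cylindrical at infinity, and is the standard cylindrical structure near $L$, as in \cite[Section 2]{DRGI}. Let $\mathcal M$ be the moduli space of finite energy $J$-holomorphic planes in $W\setminus L$ that compactify to discs in the class $\dd$. Each is asymptotic to a geodesic in $\mathcal G$ and has index one \cite[Section 3]{DRGI}.

\begin{lma}
\label{lma:planes}
The space $\mathcal M$ is a non-empty closed one-manifold, and the asymptotic evaluation $\mathcal M\to\mathcal G$ is a covering map. The evaluation map from the total space of this family of planes to $W\setminus L$ is an injective immersion.
\end{lma}
\begin{proof}
\emph{Existence and compactness.} Stretch the neck around $L$ and apply SFT compactness \cite{BEHWZ} to the discs from Lemma \ref{lma:discs}. There are no non-constant spheres. There are also no planes in $T^*L$ or in the symplectisation, since $L$ has no contractible closed geodesics. The limit has positive area, so it breaks, and an innermost breaking circle bounds a plane in $W\setminus L$. The area of this plane is a positive multiple of $\omega(\dd)$, which is the total area. So the plane belongs to $\mathcal M$, and it is the only non-constant component in $W\setminus L$.

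The same argument applies to a limit of planes in $\mathcal M$. Any lower level is then a cylinder between geodesics of equal length, and hence trivial. Thus $\mathcal M$ is compact.

\emph{Embeddedness.} A plane $u\in\mathcal M$ has a simply covered asymptotic orbit, so it is somewhere injective and embedded near its puncture. Trivialise the contact planes along the orbit by the direction in $L$ normal to the geodesic. The relative first Chern number of $u$ is half the Maslov index, so it equals $1$. The relative self-intersection number is computed by moving the end of $u$ to a parallel geodesic, so it vanishes by Lemma \ref{lma:intersection}. The writhe of a simple end is zero. The relative adjunction formula \cite{Hutchings} now reads $1=\chi(\C)-2\delta(u)$, where $\delta(u)\ge0$ counts singularities. Hence $u$ is embedded.

\emph{Transversality.} We use Wendl's automatic transversality theorem \cite[Theorem 1]{Wendl} as in \cite[Section 5]{DRGI}: an immersed curve is regular when its index exceeds its normal Chern number. Here these two numbers are $1$ and $0$. If the asymptotic orbit is held fixed, they are $0$ and $-1$. So $\mathcal M$ is a one-manifold and $\mathcal M\to\mathcal G$ is a local diffeomorphism. Since the normal Chern number is zero, a non-zero tangent vector to $\mathcal M$ gives a nowhere vanishing section of the normal bundle. The evaluation map is therefore an immersion.

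\emph{Disjointness.} Planes with different asymptotic orbits are disjoint by Lemma \ref{lma:intersection} and positivity of intersections. If two distinct planes with the same orbit met, the intersection would persist after moving one of them slightly in $\mathcal M$. This changes its orbit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
Each plane meets $D$ transversely in exactly one point, since $\dd\cdot D=1$. Parametrising the planes in one component of $\mathcal M$, we obtain an injective immersion
\[F\colon S^1\times\C\to W\setminus L,\qquad F^{-1}(D)=S^1\times\{0\}.\]
Thus $\gamma'=F(\cdot,0)$ is a simple closed curve in $D=\Sigma$. Let $d\ge1$ be the degree with which the chosen component covers $\mathcal G$. Then $\gamma'$ is freely homotopic to the $d$-th power of a generator of the infinite cyclic image of $\pi_1(L)$ in $\pi_1(\Sigma)$. An essential simple closed curve on an orientable surface is primitive, so $d=1$.

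The tori $T_\rho=F(S^1\times\{|z|=\rho\})$, $0<\rho<\infty$, form a smooth isotopy in $W\setminus D$. The planes and their variations in $\mathcal M$ converge exponentially at the puncture. So for $\rho\gg0$ the torus $T_\rho$ lies in the Weinstein neighbourhood of $L$, and its projection to $L$ is a covering of degree $d=1$. It is then a section of that neighbourhood, and hence isotopic to $L$.

As $\rho\to0$, the radial projection $T_\rho\to U^*\Sigma$ converges in $C^1$ to a diffeomorphism onto $U^*\Sigma|_{\gamma'}$, because the planes are transverse to $D$. So for small $\rho$ the torus $T_\rho$ is isotopic to $U^*\Sigma|_{\gamma'}$. Finally, $\gamma'$ is isotopic to a simple closed geodesic $\gamma$. This geodesic is determined by the image of $\pi_1(L)$ in $\pi_1(\Sigma)$.
\end{proof}

\appendix
\section{Action conventions and filtered Floer homology}
\label{sec:appendix}

We list the standard facts used in Section \ref{sec:main}. All Lagrangians here are closed and exact, and they lie in the completion of a Liouville domain. There is no bubbling, so Floer homology over $\Z_2$ is defined, without gradings, whatever the Maslov class is. A Hamiltonian is \textbf{admissible} if on each cylindrical end $(\R_\tau\times Y,e^\tau\lambda|_{TY})$ it is an affine function of $e^\tau$ for $\tau\gg0$. The slope may have either sign.

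A \textbf{potential} of $\Lambda$ is a function with $df_\Lambda=\lambda|_{T\Lambda}$. Hamiltonian flows transport potentials by
\begin{equation}
\label{eq:potential}
f_{\phi^1_H\Lambda}\circ\phi^1_H=f_\Lambda+\int_0^1\bigl(\lambda(X_{H_t})-H_t\bigr)\circ\phi^t_H\,dt.
\end{equation}
The \textbf{action} of $z\in\Lambda_0\cap\Lambda_1$ is $f_{\Lambda_0}(z)-f_{\Lambda_1}(z)$. The action of a one-periodic orbit of $H$ is $\int\lambda-\int H\,dt$. Differentials decrease the action, and $HF^{<a}$ is the homology of the subcomplex of generators of action less than $a$. In degenerate situations it is defined by a small perturbation if $a$ is not an action value, and by the direct limit from below otherwise. We omit the maps $HF^{<a}\to HF^{<a'}$, $a\le a'$, from the notation.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \emph{Products.} There are associative and unital products
\[HF^{<a}(\Lambda_0,\Lambda_1)\otimes HF^{<a'}(\Lambda_1,\Lambda_2)\to HF^{<a+a'}(\Lambda_0,\Lambda_2).\]
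For $a>0$ we have $HF^{<a}(\Lambda,\Lambda)=HF(\Lambda,\Lambda)=H_*(\Lambda;\Z_2)$, with the intersection product. Applying a Hamiltonian flow to all Lagrangians at once preserves these structures. See \cite{BCZ}.

\item \emph{Continuation.} We call $\Lambda_0,\Lambda_1$ \textbf{$\kappa$-equivalent} if there are mutually inverse elements in $HF^{<\kappa}(\Lambda_0,\Lambda_1)$ and $HF^{<\kappa}(\Lambda_1,\Lambda_0)$. If $\Lambda_t=\phi^t_H\Lambda_0$ and $\int_0^1\max_{\Lambda_t}|H_t|\,dt<\kappa$, then the continuation elements give such an equivalence. After forgetting the filtrations, they form a natural isomorphism from the identity to the functor induced by $\phi^1_H$. See \cite{LZ,KS}.

\item \emph{Graphs.} In a Weinstein neighbourhood of $\Lambda$ write $\lambda=p\,dq+dF$ with $F|_\Lambda=f_\Lambda$. Let $\Lambda_g$ be the graph of $dg$, assumed to lie in this neighbourhood, with potential $g+F$. Then
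\[HF^{<a}(\Lambda_g,\Lambda)\cong H_*(\{g<a\};\Z_2),\]
compatibly with increasing $a$, and $HF(\Lambda,\Lambda)$ acts by the intersection product. Indeed, the no-escape lemma \cite[Lemma 7.2]{AS} reduces this to the computation in $T^*\Lambda$ \cite{Floer,FO}.

\item \emph{Closed-open operations.} Let $P$ be admissible and autonomous. Let $\bt\in HF^{<a}(P)$ lie in a free homotopy class in which $P$ has no one-periodic orbits near infinity. Then $\bt$ determines classes $\bt_\Lambda\in HF^{<a}(\phi^1_P\Lambda,\Lambda)$ and operations $\bt*{}$ such that, for $\xi\in HF^{<a'}(\Lambda_0,\Lambda_1)$,
\[\bt_{\Lambda_0}\cdot\xi=\bt*\xi=\phi^1_P(\xi)\cdot\bt_{\Lambda_1}\qquad\text{in }HF^{<a+a'}(\phi^1_P\Lambda_0,\Lambda_1).\]
\end{enumerate}

We recall the construction in (F4), since it is used in Proposition \ref{prp:t}; compare \cite{Albers,LZ}. Identify $\phi^1_P\Lambda_0\cap\Lambda_1$ with the set of time-one chords of $P$. Let $S$ be a strip with one interior puncture. Choose a \emph{closed} one-form $\beta$ on $S$ that vanishes along $\partial S$ and on the input end, and that equals $dt$ on the output end and on the cylindrical end. The operation $\bt*{}$ counts rigid solutions of a small perturbation of
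\begin{equation}
\label{eq:floer}
(du-X_P\otimes\beta)^{0,1}=0,
\end{equation}
with boundary on $\Lambda_0$ and $\Lambda_1$, that are asymptotic to $\bt$ at the puncture. The class $\bt_\Lambda$ is defined in the same way on a disc with one interior puncture and one output.

Since $d\beta=0$, the maximum principle holds for slopes of either sign. For the same reason the energy of a solution is the total action of the inputs minus the action of the output, up to an error that tends to zero with the perturbation. The two identities in (F4) are obtained by moving the puncture to either boundary component. The form $\beta$ can be kept closed throughout, so the resulting chain homotopies respect the filtration.

\end{document}
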